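\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\rank}{rank}

\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\abs}[1]{\left|#1\right|}

\begin{document}

\title[A maximum principle for projective maps]{A maximum principle for projective maps between real projective manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Real projective manifolds, projective maps, Hilbert metric, maximum principle}

\begin{abstract}
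We give a short proof of Zimmer's finiteness and uniqueness theorem for projective maps from a compact proper convex real projective manifold to a compact strictly convex one. The proof examines a point where two homotopic maps are farthest apart, and rests on the fact that a linear functional with a local maximum is zero. The original statement needs an exception for maps onto closed geodesics. We show that this is the only exception, and so prove the statement in every case in which it is true.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{real projective manifold} is a manifold with an atlas of charts in $\Pb(\Rb^{d+1})$ whose changes of coordinates are locally given by elements of $\PGL_{d+1}(\Rb)$. It is \emph{proper convex} if it has the form $\Gamma\backslash\Omega$, where $\Omega$ is a bounded convex open subset of an affine chart and $\Gamma\leq\PGL_{d+1}(\Rb)$ acts freely and properly discontinuously on $\Omega$. If in addition $\partial\Omega$ contains no non-trivial line segment, then $\Omega$ and the manifold are \emph{strictly convex}. Closed hyperbolic manifolds are the first examples, and many others are described in the survey~\cite{M2013}.

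A map between real projective manifolds is \emph{projective} if, in charts, it is locally induced by linear maps. For the manifolds considered here the derivative of such a map has the same rank at every point, and we call this number the \emph{rank} of the map. The maps of rank zero are the constant maps.

Let $M_1$ and $M_2$ be compact and proper convex, with $M_2$ strictly convex. The main theorem of Zimmer's paper~\cite[Theorem 1.1]{Z2015} makes two assertions:
\begin{enumerate}
\item[(A)] there are only finitely many non-constant projective maps $M_1\to M_2$;
\item[(B)] no non-trivial homotopy class contains two distinct projective maps.
\end{enumerate}
As we explain below, both are false when a map of rank one exists. The purpose of this paper is to give an elementary proof of the theorem with that one correction:

\begin{theorem}\label{thm:main}
Let $M_1$ be a compact proper convex real projective manifold and let $M_2$ be a compact strictly convex one. Then only finitely many projective maps $M_1\to M_2$ have rank at least two, and each of them is the only projective map in its homotopy class. In particular, \textnormal{(A)} and \textnormal{(B)} hold unless some projective map $M_1\to M_2$ has rank one.
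\end{theorem}

Tori show that maps of rank one do occur, even when both manifolds have large dimension. Let $M_2=\Gamma_2\backslash\Omega_2$ be a closed hyperbolic manifold in the Klein model. A non-trivial element $g\in\Gamma_2$ has an axis $\{[u+e^sw]:s\in\Rb\}$, on which it acts by $s\mapsto s+\lambda$ with $\lambda>0$. For $d\geq1$ let $M_1$ be the quotient of the simplex
\begin{align*}
\Omega_1=\{[x_0:\dots:x_d] : x_0,\dots,x_d>0\}
\end{align*}
by the diagonal matrices with entries $e^{\lambda z_0},\dots,e^{\lambda z_d}$, where $z_i\in\Zb$. For each $t\in\Rb$ the map
\begin{align*}
[x_0:\dots:x_d]\mapsto[x_0u+e^tx_1w]
\end{align*}
intertwines such a matrix with $g^{z_1-z_0}$. These maps descend to uncountably many projective maps $M_1\to M_2$ in a single non-trivial homotopy class.

Theorem~\ref{thm:main} follows at once from two propositions. The first is contained in~\cite[Proposition 1.2]{Z2015}. We prove it by counting homomorphisms between the fundamental groups.

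\begin{proposition}\label{prop:finite}
The projective maps between two compact proper convex real projective manifolds fall into finitely many homotopy classes.
\end{proposition}

The second is the new ingredient. Here $d_\Omega$ denotes the Hilbert metric of $\Omega$, which is recalled in Section~\ref{sec:metric}.

\begin{proposition}\label{prop:max}
Let $T,S:\Omega_1\to\Omega_2$ be projective maps between proper convex open sets, with $\Omega_2$ strictly convex. If the function $x\mapsto d_{\Omega_2}(Tx,Sx)$ attains a positive maximum, then $T$ has rank at most one.
\end{proposition}

To prove it we bound the distance from below using two supporting hyperplanes of $\Omega_2$, chosen so that the bound is sharp at the maximum point. On a suitable hyperplane through that point the resulting inequality is linear, and so it must be an equality. Strict convexity then forces $T$ to be constant on this hyperplane.

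The next proposition is not needed for Theorem~\ref{thm:main}. It shows that the exception in the theorem cannot be made smaller.

\begin{proposition}\label{prop:rank_one}
With $M_1$ and $M_2$ as in Theorem~\ref{thm:main}, let $f:M_1\to M_2$ be a projective map of rank one. Then $f(M_1)$ is a closed geodesic, $f_*\pi_1(M_1)\cong\Zb$, and $f$ is homotopic to uncountably many projective maps of rank one. In particular, \textnormal{(A)} and \textnormal{(B)} both fail.
\end{proposition}

Thus each of (A) and (B) is equivalent to the absence of maps of rank one. This can often be read off from the domain alone:

\begin{corollary}\label{cor:irred}
With $M_1=\Gamma_1\backslash\Omega_1$ and $M_2$ as in Theorem~\ref{thm:main}, assertions \textnormal{(A)} and \textnormal{(B)} hold if either
\begin{enumerate}
\item the first Betti number of $M_1$ is zero, or
\item $\Gamma_1$ preserves no linear subspace of codimension two.
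\end{enumerate}
\end{corollary}

\begin{remark}\label{rem:vey}
Vey~\cite{V1970} proved that if $\Gamma\backslash\Omega$ is compact and the cone over $\Omega$ is irreducible, meaning that it is not a direct sum of two cones of smaller dimension, then $\Gamma$ acts irreducibly on $\Rb^{d+1}$; see also~\cite[Corollary 3.13]{M2013}. So condition (2) holds for every irreducible $M_1$ of dimension at least two, and in particular for every strictly convex $M_1$ of dimension at least two. Vey's theorem is not used outside this remark.
\end{remark}

\subsection{Earlier work}

The only earlier proof that we know is the one in~\cite{Z2015}. It obtains finiteness of the homotopy classes from the Arzel\`a--Ascoli theorem and a study of limits of projective maps. For uniqueness, it applies Vey's splitting theorem to construct an intermediate compact manifold $N$, and shows that all maps in a homotopy class factor through locally injective maps $N\to M_2$. It then shows that the lifts of these maps carry boundary to boundary, compares their boundary values using the asymptotic geometry of the Hilbert metric, and recovers the maps from those values. Proposition~\ref{prop:max} replaces this entire uniqueness argument. It applies directly to maps with a kernel, so no splitting, factorization or boundary map is needed.

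The last step in~\cite{Z2015} takes two distinct lines through a point of the universal cover of $N$. This requires $\dim N\geq2$, and it is where the maps of rank one are missed. Our references are to the 2015 arXiv text. We recall that the later journal version assumes $M_1$ to be irreducible, which is the case covered by Remark~\ref{rem:vey}. We have not been able to consult that version, and we claim no priority for noticing that some hypothesis is needed.

Our tools from Hilbert geometry are classical, and we reprove the two main ones. Lemma~\ref{lem:ratio} is a dual form of Birkhoff's description of the Hilbert metric~\cite{B1957,LN2013}. Its equality case is the mechanism behind the uniqueness of geodesics in a strictly convex domain, for which see~\cite{dlH1993}. Corollary~\ref{cor:contract} goes back to Birkhoff~\cite{B1957} and Kobayashi~\cite{K1977}. Counting homotopy classes of Lipschitz maps through the images of generators is also a standard argument.

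\subsection{Harmonic maps}

Zimmer compares his theorem with Hartman's uniqueness theorem for harmonic maps into negatively curved manifolds~\cite{H1967}. That theorem has the same two exceptions as ours, namely constant maps and maps onto closed geodesics. The plan of applying a maximum principle to the distance between two maps is borrowed from this subject; see~\cite{SY1979} and~\cite[Section 5.1]{BH2017}. There the distance is subharmonic because of the curvature of the target. Here linearity and strict convexity take the place of that computation.

\section{Notation}

We write $[v]$ for the point of $\Pb(\Rb^{d+1})$ spanned by a non-zero vector $v$, and $[A]$ for the map $[v]\mapsto[Av]$ induced by a linear map $A$.

A \emph{proper convex open set} $\Omega$ is a non-empty bounded convex open subset of an affine chart. We let $\Cc\subset\Rb^{d+1}$ be one of the two convex open cones over $\Omega$, and we let $\Cc^+$ be the set of linear functionals that are positive on $\Cc$. The cone over $\Omega_i$ is written $\Cc_i$.

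By the supporting hyperplane theorem, each point of $\partial\Omega$ is a zero of some $\alpha\in\Cc^+$. The zeros of $\alpha$ in $\overline{\Omega}$ form a convex subset of $\partial\Omega$. So if $\Omega$ is strictly convex, then each $\alpha\in\Cc^+$ has at most one zero in $\overline{\Omega}$.

\section{Lifting projective maps}\label{sec:lifts}

Let $f:\Gamma_1\backslash\Omega_1\to\Gamma_2\backslash\Omega_2$ be a projective map between proper convex real projective manifolds. By covering space theory, $f$ lifts to a projective map $T:\Omega_1\to\Omega_2$, and there is a homomorphism $\rho:\Gamma_1\to\Gamma_2$ with
\begin{align*}
T(\gamma x)=\rho(\gamma)Tx\qquad\text{for all }\gamma\in\Gamma_1\text{ and }x\in\Omega_1.
\end{align*}
Since $\Omega_2$ is contractible, a second map is homotopic to $f$ if and only if it has a lift that is equivariant for the same $\rho$.

The following routine lemma says that $T$ is induced by one linear map on all of $\Omega_1$.

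\begin{lemma}\label{lem:linear}
Every projective map $T:\Omega_1\to\Omega_2$ between proper convex open sets equals $[A]$ for some linear map $A$ with $A(\Cc_1)\subset\Cc_2$.
\end{lemma}

\begin{proof}
If $T$ is constant with value $[w]$, where $w\in\Cc_2$, take $Av=\beta(v)w$ with $\beta\in\Cc_1^+$. Otherwise fix $\alpha\in\Cc_2^+$, and for $v\in\Cc_1$ let $F(v)\in\Cc_2$ be the representative of $T[v]$ on which $\alpha$ equals $1$. The map $F$ is real analytic and non-constant. Hence a linear map $A$ that induces $T$ on some non-empty open set has rank at least two, and the identity
\begin{align*}
Av=\alpha(Av)F(v)
\end{align*}
extends from an open subset to all of $\Cc_1$. If $\alpha\circ A$ had a zero in $\Cc_1$, then $A$ would vanish on a non-empty open subset of $\ker(\alpha\circ A)$, and so would have rank at most one. Thus $\alpha\circ A$ has constant sign on $\Cc_1$, and either $A$ or $-A$ is as required.
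\end{proof}

Whenever we write $T=[A]$, the map $A$ is chosen as in the lemma. The derivatives of $T$ and $f$ then have rank $\rank A-1$ at every point.

\section{The Hilbert metric}\label{sec:metric}

Let $x,y$ be distinct points of a proper convex open set $\Omega$. The line through them meets $\partial\Omega$ in two points $a,b$, labelled so that $a,x,y,b$ occur in this order. We call $a$ and $b$ the first and second \emph{endpoints} of the pair $(x,y)$. There are representatives $u,w\in\overline{\Cc}$ of $a,b$ and a number $t>1$ such that
\begin{equation}\label{eq:chord}
x=[u+w]\qquad\text{and}\qquad y=[u+tw].
\end{equation}
The number $t$ is the cross ratio of the four points, and the \emph{Hilbert distance} is $d_\Omega(x,y)=\log t$. It is classical that $d_\Omega$ is a metric that induces the usual topology, has compact closed balls, and is invariant under the projective automorphisms of $\Omega$; see for instance~\cite{M2013}.

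\begin{lemma}\label{lem:ratio}
Let $\alpha,\beta\in\Cc^+$, and define $h=\alpha/\beta:\Omega\to(0,\infty)$. Then
\begin{align*}
\frac{h(y)}{h(x)}\leq e^{d_\Omega(x,y)}\qquad\text{for all }x,y\in\Omega.
\end{align*}
For $x\neq y$, equality holds if and only if $\alpha$ vanishes at the first endpoint of $(x,y)$ and $\beta$ vanishes at the second.
\end{lemma}

\begin{proof}
We may assume that $x\neq y$. In the notation of~\eqref{eq:chord},
\begin{align*}
\frac{h(y)}{h(x)}=\frac{\alpha(u)+t\alpha(w)}{\alpha(u)+\alpha(w)}\cdot\frac{\beta(u)+\beta(w)}{\beta(u)+t\beta(w)},
\end{align*}
and $\alpha,\beta$ are non-negative at $u$ and $w$. The first factor is at most $t$, with equality exactly when $\alpha(u)=0$. The second is at most $1$, with equality exactly when $\beta(w)=0$.
\end{proof}

\begin{corollary}\label{cor:contract}
A projective map $T:\Omega_1\to\Omega_2$ between proper convex open sets satisfies $d_{\Omega_2}(Tx,Ty)\leq d_{\Omega_1}(x,y)$ for all $x,y\in\Omega_1$.
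\end{corollary}

\begin{proof}
Write $T=[A]$, and choose $\alpha,\beta\in\Cc_2^+$ that give equality in Lemma~\ref{lem:ratio} for the pair $(Tx,Ty)$. Now apply the inequality of the lemma to $\alpha\circ A,\beta\circ A\in\Cc_1^+$.
\end{proof}

\section{Proof of Proposition~\ref{prop:finite}}

Write the two manifolds as $\Gamma_1\backslash\Omega_1$ and $\Gamma_2\backslash\Omega_2$. Since they are compact, $\Gamma_1$ has a finite generating set $\gamma_1,\dots,\gamma_k$, and there is a compact set $K\subset\Omega_2$ with $\Gamma_2K=\Omega_2$. Fix $o\in\Omega_1$ and put $R=\max_i d_{\Omega_1}(o,\gamma_io)$. The closed $R$-neighborhood $K_R$ of $K$ is compact, so by proper discontinuity the set
\begin{align*}
E=\{g\in\Gamma_2 : gK\cap K_R\neq\emptyset\}
\end{align*}
is finite.

Every projective map has a lift $T$ with $To\in K$. If $\rho$ is the associated homomorphism, then Corollary~\ref{cor:contract} gives
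\begin{align*}
d_{\Omega_2}(To,\rho(\gamma_i)To)=d_{\Omega_2}(To,T(\gamma_io))\leq R.
\end{align*}
So $\rho(\gamma_i)\in E$ for every $i$. This leaves at most $\abs{E}^k$ possibilities for $\rho$, and $\rho$ determines the homotopy class. \qed

\section{Proof of Proposition~\ref{prop:max} and Theorem~\ref{thm:main}}

\begin{proof}[Proof of Proposition~\ref{prop:max}]
Write $T=[A]$ and $S=[B]$. Let the maximum $D>0$ be attained at $p=[v_0]$, where $v_0\in\Cc_1$, and let $a,b$ be the first and second endpoints of $(Tp,Sp)$. Choose $\alpha\in\Cc_2^+$ vanishing at $a$ and $\beta\in\Cc_2^+$ vanishing at $b$, scaled so that $h=\alpha/\beta$ satisfies $h(Tp)=1$. Then $h(Sp)=e^D$ by Lemma~\ref{lem:ratio}.

The linear subspace
\begin{align*}
W=\ker\big((\alpha-\beta)\circ A\big)
\end{align*}
has codimension at most one, and $W\cap\Cc_1$ is an open neighborhood of $v_0$ in $W$. If $v\in W\cap\Cc_1$ and $x=[v]$, then $h(Tx)=1$. So Lemma~\ref{lem:ratio} and the maximality of $D$ give
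\begin{equation}\label{eq:chain}
h(Sx)\leq e^{d_{\Omega_2}(Tx,Sx)}\leq e^D.
\end{equation}
Hence the linear functional $(\alpha-e^D\beta)\circ B$ is non-positive on $W\cap\Cc_1$. It vanishes at $v_0$, so its restriction to $W$ has a local maximum and is therefore zero. This means that $h(Sx)=e^D$ for every such $x$, and both inequalities in~\eqref{eq:chain} are equalities.

The second equality shows that $Tx\neq Sx$. By Lemma~\ref{lem:ratio}, the first then shows that $\alpha$ and $\beta$ vanish at the first and second endpoints of $(Tx,Sx)$, respectively. Since $\Omega_2$ is strictly convex, these endpoints must be $a$ and $b$. So $Tx$ lies on the open segment of $\Omega_2$ from $a$ to $b$. The function $h$ is strictly increasing along this segment, again by the equality case of Lemma~\ref{lem:ratio}. As $h(Tx)=1=h(Tp)$, we conclude that $Tx=Tp$.

Thus $A$ maps $W\cap\Cc_1$, and hence its span $W$, into the one-dimensional space $\Rb Av_0$. It follows that $\rank A\leq2$, that is, $T$ has rank at most one.
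\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $M_i=\Gamma_i\backslash\Omega_i$. Let $f$ be a projective map of rank at least two and let $f'$ be a projective map homotopic to it. Choose lifts $T$ of $f$ and $S$ of $f'$ that are equivariant for the same homomorphism. The continuous function $x\mapsto d_{\Omega_2}(Tx,Sx)$ is $\Gamma_1$-invariant, so it attains a maximum because $M_1$ is compact. By Proposition~\ref{prop:max} the maximum is zero. Hence $f'=f$.

Proposition~\ref{prop:finite} now shows that there are only finitely many projective maps of rank at least two. If no projective map has rank one, then these are all of the non-constant projective maps, which gives (A). It also gives (B), because a non-trivial homotopy class contains no constant map.
\end{proof}

\section{Proof of Proposition~\ref{prop:rank_one} and Corollary~\ref{cor:irred}}

\begin{proof}[Proof of Proposition~\ref{prop:rank_one}]
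Let $T=[A]$ be a $\rho$-equivariant lift of $f$. Since $\rank A=2$, the set $I=\Omega_2\cap\Pb(\Imag A)$ is an open segment, and $T:\Omega_1\to I$ is an open map. Let $u,w\in\overline{\Cc_2}$ represent the ends of $I$. We identify $\Rb$ with $I$ by the isometry $s\mapsto[u+e^sw]$.

The group $\rho(\Gamma_1)$ preserves $T(\Omega_1)$, hence the projective line that it spans, and hence $I$. It acts on $I$ freely, properly discontinuously and isometrically, so it is a group of translations $\lambda\Zb$ with $\lambda\geq0$. The map $M_1\to\Rb/\lambda\Zb$ induced by $T$ has open and compact image. It is therefore onto, and $\lambda>0$. This shows that $f(M_1)$ is the closed geodesic covered by $I$, and that $f_*\pi_1(M_1)\cong\rho(\Gamma_1)\cong\Zb$. In particular, $f$ is not null-homotopic.

For $t\in\Rb$ let $L_t$ be the linear automorphism of $\Imag A$ with $L_tu=u$ and $L_tw=e^tw$. It acts on $I$ as translation by $t$, which commutes with the action of $\rho(\Gamma_1)$. So the projective maps $[L_tA]:\Omega_1\to\Omega_2$ are $\rho$-equivariant, and they descend to projective maps $f_t$ of rank one that are homotopic to $f$. Since the covering $\Omega_2\to M_2$ is locally injective, the maps $f_t$ with $t$ near zero are pairwise distinct.
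\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:irred}]
By Theorem~\ref{thm:main}, it suffices to show that both conditions fail when a map of rank one exists. We keep the notation of the previous proof. Condition (1) fails because $\Gamma_1$ surjects onto $\Zb$. Next, view each $y\in T(\Omega_1)$ as a one-dimensional subspace of $\Imag A$. The cone over the fiber $T^{-1}(y)$ spans the linear hyperplane $A^{-1}(y)$. Since $\Gamma_1$ permutes the fibers of $T$, it permutes these hyperplanes and preserves their intersection. That intersection is $\ker A$, which has codimension two, so condition (2) fails as well.
\end{proof}

\end{document}
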